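\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\HH{{\mathcal H}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Lines on cubic fourfolds over $\FF_3$]{Existence of $\FF_3$-rational lines on nonsingular cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonsingular cubic fourfold defined over $\FF_3$ contains a line defined over $\FF_3$. This is the one case in dimension four that was left open by Debarre, Laface and Roulleau. It follows that a nonsingular cubic hypersurface of dimension at least four over any finite field contains a rational line.
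\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a prime power and let $\FF_q$ be the field with $q$ elements. By the Chevalley--Warning theorem, a cubic hypersurface of dimension $m\ge 2$ over $\FF_q$ has a rational point. This article is about the corresponding question for lines.

\begin{question}\label{ques}
For which $m$ and $q$ does every nonsingular cubic hypersurface of dimension $m$ over $\FF_q$ contain a line defined over $\FF_q$?
\end{question}

Cubic surfaces without rational lines exist over arbitrarily large finite fields. Debarre, Laface and Roulleau \cite{DLR} showed that a line always exists when
$$m=3,\ q\ge 11; \qquad m=4,\ q\ne 3;\qquad m\ge5.$$
Their treatment of $(m,q)=(4,4)$ is due to Kedlaya. They also found threefolds without lines for $q\le 5$. On the basis of computer experiments, they expected a line to exist for $(m,q)=(4,3)$ as well, and this expectation is recorded as a conjecture in \cite[Section 4]{BD}. The Weil bounds are too weak to decide it. Auel, Kulkarni, Petok and Weinbaum \cite{AKPW} have since enumerated all cubic fourfolds over $\FF_2$, and they point out that their method alone does not make such an enumeration tractable over $\FF_3$.

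In Theorem \ref{main}, we prove that every nonsingular cubic fourfold over $\FF_3$ contains a line defined over $\FF_3$. This completes the answer to Question \ref{ques} for $m\ge4$. No computer search is involved.

Section \ref{prel} collects known results and their first consequences. In Section \ref{three}, we count points on certain singular cubic threefolds. In Section \ref{thin}, we use this count to show that a fourfold without lines meets each rational $\PP^3$ in at least four rational points. In Section \ref{mt}, we show that this is incompatible with the point counts of its hyperplane sections.

\section{Preliminaries}\label{prel}
A \emph{solid} is a linear subspace of dimension $3$. Except in Section \ref{three}, \emph{rational} means defined over $\FF_3$, and $|Y|$ is the number of rational points of $Y$. We begin with a formula from \cite[Corollary 5.2]{GS}.

\begin{theorem}[Galkin--Shinder]\label{GS}
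Let $Y$ be a reduced cubic hypersurface of dimension $m$ over $\FF_q$, with $N_j$ points over $\FF_{q^j}$ and $\delta$ singular points over $\FF_q$. The number of $\FF_q$-lines on $Y$ is
$$\frac{N_1^2-2(1+q^m)N_1+N_2}{2q^2}+q^{m-2}\delta.$$
\end{theorem}

Let $X=V(f)\subset\PP^5$ be a nonsingular cubic fourfold over $\FF_3$. For a prime $\ell\neq3$, put $\HH_\ell=H^4(X_{\bar\FF_3},\ZZ_\ell(2))$. This lattice is unimodular, and its primitive part $\HH_\ell^0$ is even of rank $22$. The Frobenius $F$ acts on it as an isometry. The next statement follows from \cite{De}, \cite{M} and the Hodge numbers $h^{4,0}=0$, $h^{3,1}=1$. Mazur's theorem was first applied to Question \ref{ques} by Kedlaya (see \cite{DLR}).

\begin{theorem}[Deligne, Mazur]\label{DM}
We have $\#X(\FF_{3^j})=\#\PP^4(\FF_{3^j})+9^j\operatorname{tr}(F^j|\HH^0_\ell)$. The characteristic polynomial of $F$ on $\HH_\ell^0$ lies in $\QQ[t]$, is independent of $\ell$, and has all its roots on the unit circle. Each of its monic factors $\psi\in\QQ[t]$ satisfies $3\psi\in\ZZ[t]$.
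\end{theorem}

The class of a plane in $X$ has square $3$. Two distinct planes have intersection number $0$, $1$ or $-1$ according as they are disjoint, meet in a point, or meet in a line (see \cite[Section 2]{DIO}). We also need the following result of \cite{V}.

\begin{theorem}[Voisin]\label{voisin}
A nonsingular complex cubic fourfold has no integral Hodge class of square $2$ in its primitive middle cohomology.
\end{theorem}

\begin{lemma}\label{four}
Let $\Lambda_1,\dots,\Lambda_4$ be planes in $X_{\bar\FF_3}$ such that $\Lambda_1\cap\Lambda_2$ and $\Lambda_3\cap\Lambda_4$ are points and all other pairs are disjoint. Then $\Lambda_1-\Lambda_2+\Lambda_3-\Lambda_4\notin2\HH_2$.
\end{lemma}

\begin{proof}
The planes $\Lambda_2$ and $\Lambda_4$ are graphs of linear maps of rank $2$ between the vector spaces underlying $\Lambda_1$ and $\Lambda_3$. Hence the configuration lifts to the Witt vectors. The cubics in the product of the ideals of $\Lambda_1,\Lambda_3,\Lambda_4$ restrict onto the cubics on $\Lambda_2$ that vanish at $\Lambda_1\cap\Lambda_2$, and similarly for $\Lambda_4$. So the configuration and its lift both impose exactly $38$ conditions on cubics, and $X$ lifts together with the planes. The given class is primitive of square $8$, and Theorem \ref{voisin} applies.
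\end{proof}

\begin{lemma}\label{sum}
Let $g(u_1,u_2)$ and $c(x_1,x_2,x_3)$ be cubic forms over $\FF_3$, with $g$ irreducible. Then $g+c$ vanishes on a rational line.
\end{lemma}

\begin{proof}
If $c$ restricts to a cube $l^3$, possibly zero, on a rational line, take $u=-lu_0$ with $g(u_0)=1$. Otherwise, let $n_i$ be the number of rational lines containing exactly $i$ of the $M$ rational zeros of $c$. The tangent lines give $n_2\ge M$. From $\sum n_i=13$, $\sum in_i=4M$ and $n_2+3n_3=\binom M2$ we get $n_0\ge13-4M+M^2/3>0$. So $c$ is irreducible on some line. It is equivalent to $-g$ there, because $\mathrm{GL}_2(\FF_3)$ is transitive on the $16$ irreducible binary cubic forms.
\end{proof}

\emph{For the rest of the article we assume that $X$ contains no rational line}, and we aim at a contradiction. For a rational hyperplane $H$, define the integer $s(H)$ by $|X\cap H|=28-3s(H)$. Let $\delta(H)$ be the number of rational singular points of $X\cap H$.

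\begin{remark}\label{obs}
Let $P\in X(\FF_3)$, with tangent hyperplane $T_P$.
\begin{enumerate}
\item[(a)] No $\FF_9$-line of $X$ passes through $P$. Such a line and its conjugate would have a rational residual line.
\item[(b)] We have $\delta(H)\le1$, since a cubic contains the line joining two of its singular points.
\item[(c)] The section $X\cap T_P$ is not a cone with vertex $P$, since its base would have a rational point. Its tangent cone at $P$ therefore defines a quadric $Q_P\subset\PP^3$.
\item[(d)] Counting along the lines through $P$, as in \cite[Section 4]{Da}, we find that $X\cap T_P$ has $1+\#(\PP^3\setminus Q_P)(\FF_q)$ points over $\FF_q$ for $q=3,9$. In particular $|Q_P|=13+3s(T_P)$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{n}
Write $|X|=82+3n$. On $\HH_\ell^0$, the traces of $F$ and $F^2$ are $(n-13)/3$ and $-(73+n^2)/9$. Moreover $n\equiv2\pmod3$ and $|n|\le11$.
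\end{lemma}

\begin{proof}
The traces come from Theorems \ref{GS} and \ref{DM}. The second trace is at least $-22$, so $n^2\le125$. The coefficient of $t^{20}$ in the characteristic polynomial is $\big((n-13)^2+73+n^2\big)/18$. It lies in $\frac13\ZZ$ only if $n\equiv2\pmod 3$.
\end{proof}

\section{Points on cubic threefolds containing three conjugate planes}\label{three}
In this section $q$ is a power of $3$ and $\chi$ is the quadratic character of $\FF_q$. We write $\N$ and $\Tr$ for the norm and trace of $\FF_{q^3}/\FF_q$. We regard $\FF_{q^3}$ as an affine space over $\FF_q$, with conjugate coordinates $y_1,y_2,y_3$, so that $\N(y)=y_1y_2y_3$.

Let $K$ be a cubic polynomial over $\FF_q$ with leading form $\N(y)$. A unique translation removes the terms $y_iy_j$ with $i\ne j$ and gives
\begin{equation}\label{red}
K=\N(y)+\Tr(\alpha y^2)+\Tr(\gamma y)+c.\qquad\text{We put } h(K)=c-\N(\alpha).
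\end{equation}
Let $Y\subset\PP^4$ be the closure of $x_0^2=K(y)$. Put $q_j=q^{2^j}$, write $\#Y(\FF_{q_j})=q_j^3+1-q_js_j$, and set $s(K)=s_0$.

The hyperplane at infinity contains just one $\FF_{q_j}$-point of $Y$, and it is tangent to $Y$ there. So $Y$ has no $\FF_{q_j}$-line. Consequently $Y$ has at most one singular $\FF_{q_j}$-point, and the number $\delta$ of these does not depend on $j$. Theorem \ref{GS} gives
\begin{equation}\label{double}
s_{j+1}=s_j^2-2q_j(1-\delta).
\end{equation}
We call $K$ \emph{degenerate} if $K=\N(y+a)+\nu\phi^2$ with $a\in\FF_{q^3}$, $\nu\in\FF_q^*$ and $\phi$ a polynomial of degree at most $1$ over $\FF_q$.

\begin{theorem}\label{eck}
\begin{enumerate}
\item[(a)] Let $K$ be degenerate. Then $a$ and $\nu\phi^2$ are unique, and there are $\theta_i,\rho\in\bar\FF_q$ with
\begin{equation}\label{deg}
\alpha_i=\theta_i^2,\qquad\gamma_i=\rho\theta_i,\qquad h(K)=(\theta_1\theta_2\theta_3-\rho)^2.
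\end{equation}
Moreover $h(K)=\nu\phi(-a)^2$ and $\chi(\nu)s(K)\in\{0,1,q,q+1\}$. The values $0$ and $q$ occur exactly when $\phi(-a)=0$.
\item[(b)] Let $K$ be nondegenerate. Then $|s(K)|\le2\sqrt q$, and $|s(K)|\le\sqrt q$ if $\delta=1$. If $q=9$ and $s(K)=6$, then $h(K)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $K$ as in \eqref{red} and write $\sqrt\nu\,\phi=r+\sum\theta_iy_i$. Comparing coefficients gives $a_1=\theta_2\theta_3$, and similarly for $a_2,a_3$. It also gives \eqref{deg} with $\rho=\theta_1\theta_2\theta_3-r$. Uniqueness and the formula for $h(K)$ follow.

To compute $s(K)=-q^{-1}\sum_y\chi(K(y))$, we translate and rescale so that $K=\N(y)+(r+\Tr\theta y)^2$. This multiplies $s(K)$ by $\chi(\nu)$. If $\theta=0$, then $s(K)$ is $0$ for $r=0$ and $q+1$ for $r\ne0$. If $\theta\ne0=r$, summing over the lines through the origin gives $s(K)=q$.

If $r\theta\ne0$, then $Y$ is isomorphic to $\{\N(y)=ABC,\ A+B+C=\Tr\theta'y\}$ for some $\theta'\ne0$. We count its affine cone by detecting the linear equation with additive characters. The trivial character contributes $q^3+(q-1)^3(q^2+q)$. For each other character, the terms with $y=0$ contribute $1$. By the Hasse--Davenport relation, the remaining terms contribute
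$$\frac1{q-1}\sum_\eta\bar\eta(-\N\theta')\,g(\eta)^3g(\bar\eta)^3=q^3\epsilon-(q^2+q+1).$$
Here $\eta$ runs over the characters of $\FF_q^*$, $g$ denotes the Gauss sum, and $\epsilon$ is $1$ if $\N\theta'=1$ and $0$ otherwise. Adding up and dividing by $q$, we obtain $s(K)=q+1-q\epsilon$.

(b) First let $\alpha\ne0$. Completing the square in $y_3$ identifies $x_0^2=K$, over $\bar\FF_q$, with $uv=\Gamma(y_1,y_2)$, where
$$\Gamma=(y_1y_2+\gamma_3)^2-\alpha_3(\alpha_1y_1^2+\alpha_2y_2^2+\gamma_1y_1+\gamma_2y_2+c).$$
Suppose that $\Gamma$ is reducible. Then it has a factor $y_i-e$, or it equals $(y_1y_2+\mu)^2-l^2$ with $\deg l\le1$. Accordingly, $K$ restricts to a square on the plane $y_i=e$ or on the plane $\alpha_3y_3=\gamma_3-\mu$. After renumbering, $K(y_1,y_2,e)=(\theta_1y_1+\theta_2y_2-\rho)^2$. Then $\gamma_1^2/\alpha_1=\gamma_2^2/\alpha_2=\rho^2$, so $\rho^2\in\FF_q$, and \eqref{deg} holds for a suitable $\theta_3$. Reversing the computation in (a) shows that $K$ is degenerate, with $\nu=\N(\alpha)$. Hence $\Gamma$ is irreducible.

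The divisor $u=0$ is now the irreducible surface $\AA^1\times V(\Gamma)$, and its complement is $\mathbb G_m\times\AA^2$. The connecting map from $H^4_c$ of the divisor to $H^5_c$ of the complement is nonzero, because $u$ vanishes on the divisor. So, apart from $H^6_c$, the only cohomology of $uv=\Gamma$ is $H^3_c=H^1_c(V(\Gamma))(-1)$.

If $\alpha=0$, then $\gamma\ne0$ and $K$ is linear in $y_3$. The cohomology that is odd under $x_0\mapsto-x_0$ then lies in degree $3$. It comes from the curve $y_1y_2=-\gamma_3$, $x_0^2=\gamma_1y_1+\gamma_2y_2+c$.

In both cases the curve has geometric genus at most $1$, and $s_j=O(\sqrt{q_j})$. If $\delta=1$, then $s_j=s_0^{2^j}$ by \eqref{double}, so $|s_0|\le\sqrt q$. If $\delta=0$, then $s_j$ is the sum of the $2^j$-th powers of the roots of $t^2-s_0t+q$, so $|s_0|\le2\sqrt q$.

Finally, let $q=9$ and $s_0=6$. Then $s_j=2\sqrt{q_j}$. So the genus is $1$, and a Frobenius eigenvalue $9\pi$ on $H^3_c$ satisfies $|\pi|=3$ and $(\pi/3)^{2^j}\to1$. This forces $\pi/3$ to be a root of unity, so the curve is supersingular. For $\alpha\ne0$ its Hasse invariant is the coefficient of $y_1^2y_2^2$ in $\Gamma^2$, namely $\alpha_3h(K)$. For $\alpha=0$ it is $c=h(K)$.
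\end{proof}

\section{Solids containing only one rational point}\label{thin}
In this section we prove that no rational solid contains exactly one rational point of $X$. We first show that such a solid forces $X$ to contain many planes, and then that their classes do not fit into $\HH_\ell$.

\begin{definition}
A solid $W$ over $\FF_9$ is \emph{thin} if $f|_W=\N(y)$ for a linear map $y$ onto $\FF_{729}$. Then $X\cap W$ consists of three conjugate planes through one point, the \emph{vertex} of $W$. The vertex is the only $\FF_9$-point of $X\cap W$.
\end{definition}

\begin{lemma}\label{one}
A rational solid $W$ with $|X\cap W|=1$ is thin.
\end{lemma}

\begin{proof}
Let $P$ be the point. If $X\cap W$ is singular at $P$, its quadratic term there vanishes in all rational directions. So it is a cone over a plane cubic without points, and such a cubic is given by a norm form.

Otherwise the quadratic term vanishes on the tangent plane, and $f|_W=x_0^2x_1+C(x_1,u_1,u_2)$ with $C(0,u)$ irreducible. The function $C(1,u)$ must then be constant on $\FF_3^2$. This is impossible, since $C(0,u)$ involves $u_1^2u_2$ or $u_1u_2^2$.
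\end{proof}

Let $W$ be a rational thin solid with vertex $P$. We choose coordinates $x_0,x_1,x_2\in\FF_3$ and $y\in\FF_{27}$ with $W=V(x_1,x_2)$ and $T_P=V(x_1)$. Completing the square in $x_0$ gives
\begin{equation}\label{normal}
f=C(x_1,x_2,y)-x_0^2x_1-x_0x_2L(x_2,y),\qquad C(0,0,y)=\N(y),
\end{equation}
where $L\ne0$ is linear. The section by the hyperplane $H_\lambda=V(x_2-\lambda x_1)$ is the threefold of Section \ref{three} attached to
$$K_\lambda=C(1,\lambda,y)+\lambda^2L(\lambda,y)^2.$$
We have $Q_P=V(x_2L)$. So $s(T_P)=0$ if $L=\pm x_2$, and $s(T_P)=3$ otherwise. In the latter case $C(0,x_2,y)$ has no zero on the plane $L=0$, and so it is a norm form there. After translating $y$ by a multiple of $x_2$, we then have
\begin{equation}\label{two}
C(0,x_2,y)=\N(y)+x_2LM,\qquad L=\pm(x_2+\Tr\theta y),\qquad M\text{ linear}.
\end{equation}

\begin{definition}
Let $H\supset W$ be a hyperplane over $\FF_9$, and let $w$ be an equation of $W$ in $H$. Suppose that $f|_H=\N(y+aw)+wDE$ with $a\in\FF_{729}$ and linear forms $D,E$ over $\FF_9$. The three solids $w=0$, $D=0$, $E=0$ of $H$ are then said to form a \emph{triangle} through $W$ with \emph{parameter} $a$. The triangle is \emph{rational} if all three solids are.
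\end{definition}

These solids are thin, since $X\cap H$ has no $\FF_9$-line by Remark \ref{obs}(a). They are distinct, since a hyperplane section of $X$ has isolated singularities. A hyperplane contains at most one triangle through $W$. For $H_\lambda$ this follows from Theorem \ref{eck}(a), and for $T_P$ it holds because $D$ or $E$ must be proportional to $L$.

Write the number of $\FF_9$-points of $X\cap H$ as $730-9\tau(H)$, and call $H\supset W$ \emph{special} if $\tau(H)>6$. Theorem \ref{eck}, equations \eqref{double} and \eqref{two}, and Remark \ref{obs}(d) give the following facts.
\begin{itemize}
\item We have $\tau\le10$, and every special hyperplane contains a triangle through $W$.
\item For rational $H$ we have $\tau=s^2+6\delta-6$. Such an $H$ is special if and only if $(s,\delta)$ is $(\pm4,0)$ or $(\pm3,1)$. Otherwise $s^2+6\delta\le9$.
\item If $(s,\delta)$ is $(4,0)$ or $(3,1)$, the triangle is rational. In the second case two of its solids have the same vertex, and $H$ is tangent to $X$ there.
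\end{itemize}

Let $S$ be the sum of $s^2+6\delta$ over the four rational hyperplanes through $W$. The other six $\FF_9$-hyperplanes form three conjugate pairs, and we let $T$ be the sum of their three values of $\tau$. Counting $X(\FF_3)$ and $X(\FF_9)$ along the pencil and using Lemma \ref{n}, we get
\begin{equation}\label{pencil}
\sum_{H\supset W\text{ rational}}s(H)=9-n,\qquad S+2T=87+n^2.
\end{equation}

\begin{lemma}\label{hasse}
The polynomial $h(\lambda)=h(K_\lambda)\in\FF_3[\lambda]$ is monic of degree $4$.
\end{lemma}

\begin{proof}
Put $y^\#=\N(y)/y$. For $K=\N(y)+\Tr(\alpha y^2+\beta y^\#+\gamma y)+c$, translation by $-\beta$ gives
$$h(K)=c-\N(\alpha)-\N(\beta)+\Tr(\alpha\beta^2-\beta\gamma).$$
For $K_\lambda$ we have $\alpha=\lambda^2\theta^2+\alpha'$, $\beta=-\lambda^2\theta^\#+\beta'$ and $\gamma=-\lambda^3\theta+\gamma'$, where $\theta=0$ if $L=\pm x_2$. The degrees of $\alpha',\beta',\gamma',c$ in $\lambda$ are at most $1,1,2,4$. On substituting, the terms in $\lambda^6$, $\lambda^5$, $\lambda^4\alpha'$ and $\lambda^4\beta'$ cancel. So $\deg h\le4$, and the coefficient of $\lambda^4$ is unaffected by terms of $K_\lambda$ of degree at most $2$ in $(\lambda,y)$.

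If $\theta=0$, this coefficient is visibly $1$. In the case \eqref{two}, we may compute it from $\N(y)+(\lambda L-M)^2$, and it is $1$ by Theorem \ref{eck}(a).
\end{proof}

The \emph{type} of $W$ is $(s(T_P);s(H_0),s(H_1),s(H_2))$, with the last three entries unordered. Let $k'$ be the number of rational special hyperplanes through $W$, let $k''$ be the number of conjugate pairs of special hyperplanes, and put $k=k'+2k''$.

\begin{lemma}\label{types}
If a rational thin solid $W$ exists, then $n\in\{-4,-1,2,5\}$. If $n\ne5$, then $W$ lies in a rational triangle. Furthermore:
\begin{enumerate}
\item[(a)] If $n=5$, then $k\ge9$. If $n=-4$, then $k\ge6$.
\item[(b)] If $n=-1$, then either $k''\ge2$, or $k''=1$ and $W$ lies in two rational triangles.
\item[(c)] If $n=2$, then one of the following holds: $k\ge6$; $k\ge4$ and the type is $(3;4,4,-4)$ or $(3;4,3,-3)$; $k\ge5$ and three hyperplanes through $W$ have $(s,\delta)=(3,1)$.
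\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum s\le15$, $S\le63$ and $T\le30$, the list of values of $n$ follows from \eqref{pencil}. By Lemma \ref{hasse} and Theorem \ref{eck}, at most two conjugate pairs have $\tau=6$. Hence $T\le17,22,26$ for $k''=0,1,2$ respectively.

(a) Let $n=5$. Four numbers from $\{\pm3,\pm4\}$ cannot sum to $4$, so $S\le56$ and $k''=3$. Also $S\ge52$, which gives $k'\ge3$. Now let $n=-4$. The type is $(3;4,3,3)$ or $(3;4,4,2)$, so $k'\ge2$. Either $k'=4$ and $T=21$, or $S\le55$ and $T\ge24$.

(b) Here $S+2T=88$. All entries of the type are at least $-1$, and either $s(T_P)=3$ or some entry is $4$. If $k''=1$, then $S\ge44$, so $k'\ge2$. If $k''=0$, then $S\ge54$, which forces the type $(3;4,4,-1)$ and $T=17$. Then $h$ is a product of two distinct monic irreducible quadratics, so it takes the value $1$ only once on $\FF_3$. But $h(\lambda)=1$ whenever $s(H_\lambda)=4$, by Theorem \ref{eck}(a).

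(c) Here $S+2T=91$. For the two types named, $k'\ge2$, and $k''=0$ forces $S\ge57$ and $k'=4$. If three hyperplanes have $(s,\delta)=(3,1)$, then $S=49$ and $k''\ge1$. Listing the remaining types with sum $7$ shows that $S\le45$, and that $S\le37$ if $k'\le1$. So $k''\ge2$, and $k''=3$ if $k'\le1$. Thus $k\ge6$.

It remains to find a rational triangle when $n=2$. If there is none, the type is $(0;3,3,1)$ or $(0;3,2,2)$, and $k'=0$, $k''=3$. Since $L=\pm x_2$, a translation of degree at most $1$ in $\lambda$ brings $K_\lambda$ to the form \eqref{red}, with $\deg\alpha\le1$ and $\deg\gamma\le2$. The relations \eqref{deg} hold for six values of $\lambda$, so $\gamma_1^2\alpha_2=\gamma_2^2\alpha_1$ identically.

If $\gamma=0\ne\alpha$, then $h-\N(\alpha)$ has six roots, contradicting Lemma \ref{hasse}. If $\alpha=0$, then $\gamma=0$. If $\alpha\gamma\neq0$, then $\alpha_1/\alpha_2$ is a square of degree at most $1$, hence constant. So $\gamma$ and $\alpha$ are $\FF_3[\lambda]$-multiples of $\gamma_0$ and $\gamma_0^2$ respectively, for some $\gamma_0\in\FF_{27}^*$. After a further translation of degree at most $1$, the form $f-\N(y)$ depends only on $x_0,x_1,x_2$ and $\Tr\gamma_0y$. Lemma \ref{sum} then gives a line in the hyperplane $\Tr\gamma_0y=0$, a contradiction.
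\end{proof}

\begin{lemma}\label{table}
In a rational triangle whose hyperplane has $s=4$, at most one solid has type $(3;4,4,-4)$ or $(3;4,3,-3)$.
\end{lemma}

\begin{proof}
Write $f=\N(y)+ABC+wQ$, and suppose that $V(w,A)$ and $V(w,B)$ both have such a type. As $\delta=0$, the forms $y,A,B,w$ are coordinates, and $C$ involves both $A$ and $B$. On $w=1$, the quadratic part of $f$ in $y$ does not depend on $A,B$. Its coefficient $\alpha$ is nonzero, for otherwise $X$ is singular at $w=A=B=y_1=y_2=0$. After translating $y$, multiplying it by an element of norm $\pm1$ and possibly changing the sign of $f$, we have on $w=1$
$$f=G_{\gamma(A,B)}(y)+c(A,B),\qquad G_\gamma(y)=\N(y)+(\Tr y)^2+\Tr\gamma y.$$
Here $\gamma(A,B)$ has degree at most $1$ in each variable, and $c$ has leading form $AB(\epsilon_1A+\epsilon_2B)$ with $\epsilon_i=\pm1$.

Let $t^3=t+1$ and $y=u+vt+zt^2$. Then $\Tr y=-z$ and $\N(y)=u^3+v^3+z^3-u^2z-uv^2+uz^2-vz^2$. A direct count shows that $G_\gamma$ takes the values $0,1,2$ with frequencies
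$$(10,4,13)\ \text{ for }\gamma=0,\qquad(4,16,7)\ \text{ for }\gamma=1,\qquad(13,4,10)\ \text{ for }\gamma\text{ conjugate to }1+t^2.$$
For all other $\gamma$ the frequencies are $7,10,10$ or $7,7,13$ in some order.

Consider the $3\times3$ array of the numbers of zeros $y$, indexed by $(A,B)\in\FF_3^2$. Its entries lie between $4$ and $16$, and the row or column of a hyperplane has sum $27-3s$. So one row has sum at least $36$ and the other two have sum at most $18$, and likewise for the columns. After translating $A$ and $B$, the array must be
$$\begin{pmatrix}4&10&4\\10&16&10\\4&10&4\end{pmatrix},\qquad A,B=0,1,2.$$
Hence $\gamma(1,1)=1$ and $c(1,1)=-1$. Now $\gamma(1,1)$ is the sum of the four corner values of $\gamma$, each of which is among the five elements listed above. This forces one corner value, say $\gamma(2,2)$, to be $1$, and the other three to be equal, say to $\gamma^*$. So $\gamma=\gamma^*+(1-\gamma^*)AB$.

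If $\gamma^*\in\FF_3$, then Lemma \ref{sum} gives a line in $\Tr y=0$. Otherwise the frequencies show that $c(j,0)=c(0,j)=-1,1,-1$ for $j=0,1,2$, and $c(2,2)=0$. Together with $c(1,1)=-1$, this gives $\epsilon_1=\epsilon_2$, and $f$ is symmetric in $A,B$. Thus $f=(A-B)^2l+g$, where $l$ and $g$ are forms in $y,w,A+B$. The section $l=0$ contradicts Remark \ref{obs}(c).
\end{proof}

We now turn to the classes of the planes. The Galois group acts on the planes of thin solids through a group of order $6$. Let $\sigma$ be its element of order $2$. For a thin solid $U$, number the planes $U_0,U_1,U_2$ so that the fourth power of Frobenius sends $U_j$ to $U_{j+1}$. With $\omega=e^{2\pi i/3}$, we identify $U$ with the vector $3^{-1/2}\sum\omega^jU_j$, and we extend the intersection form to a Hermitian form.

Two distinct thin solids meet in a plane or in a line. A line of intersection contains neither vertex, since solids with a common vertex lie in the tangent hyperplane there. So $X\cap U\cap V$ consists of three conjugate lines or three conjugate points. It follows that $\ip UU=4$ and
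\begin{equation}\label{gram}
\ip UV=\begin{cases}-2\omega^{-j}&\text{if }U_0\cap V_j\text{ is a line},\\ \omega^{-j}&\text{if }U\cap V\text{ is a line and }U_0\cap V_j\ne\emptyset.\end{cases}
\end{equation}
In a triangle we number the planes by the factors of $\N(y+aw)$. Its three vectors then have sum $0$ and pairwise products $-2$.

Consider a Galois stable family of thin solids whose Gram matrix has rank $r$. The $\QQ$-span of the classes $U_0-U_1$ and $U_1-U_2$ contains a nondegenerate $F$-stable subspace $\M$ of dimension $2r$, consisting of primitive classes. On $\M$, the characteristic polynomial of $F$ is $(t^2+t+1)^{r_+}(t^2-t+1)^{r_-}$, where $2r_\pm$ is the multiplicity of the eigenvalue $\pm1$ of $\sigma$. Let $\psi$ be the characteristic polynomial of $F$ on the orthogonal complement of $\M$ in the primitive cohomology. By Lemma \ref{n}, the first two power sums of its roots are
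\begin{equation}\label{power}
p_1=\frac{n-13}3+r_+-r_-,\qquad p_2=r-\frac{73+n^2}9.
\end{equation}

\begin{lemma}\label{nine}
We have $r\le9$.
\end{lemma}

\begin{proof}
Otherwise we may shrink $\M$ so that $r=10$. Then $\deg\psi=2$ and $p_1^2=p_2\pm2$. So $(3p_1)^2+n^2$ is $35$ or $-1$, and neither is a sum of two squares.
\end{proof}

For a rational thin solid $W$, attach to each triangle $\{W,U,U'\}$ the unit vector $v=(U-U')/\sqrt{12}$, defined up to sign. Then $v\perp W$, and $U,U'=-W/2\pm\sqrt3\,v$. We call the set of these vectors the \emph{frame} of $W$. It has at least $k$ elements, and it is orthonormal. Indeed, let $\{W,V,V'\}$ be another triangle. The planes $U_0$ and $V_0$ meet, as each contains a line of $W_0$. So $\ip UV$ and $\ip U{V'}$ lie in $\{1,-2\}$. Their sum is $2$, so both are $1$.

Now fix a rational triangle $W^1,W^2,W^3$ in a hyperplane $w=0$, with $f|_{w=0}=\N(y)+ABC$. Let $\F_j$ be the frame of $W^j$ with the vector of this triangle removed. All $\F_j$ are orthogonal to $W^1,W^2,W^3$. We compute the parameters of all triangles with the same rational forms $y$ and $w$.

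\begin{lemma}\label{blocks}
The vectors of $\F_1,\F_2,\F_3$ can be partitioned into blocks of the following kinds:
\begin{enumerate}
\item[(i)] a \emph{single} vector;
\item[(ii)] a \emph{triple} $g_j\in\F_j$ with $g_1+g_2+g_3=0$;
\item[(iii)] a \emph{sextuple} $(e_k\pm e_l)/\sqrt2\in\F_j$, where $\{j,k,l\}=\{1,2,3\}$ and $e_1,e_2,e_3$ are orthonormal.
\end{enumerate}
Vectors in different blocks and different frames have product $\pm i/\sqrt{12}$. If there is a sextuple, then all other blocks are singles, and a single in $\F_j$ has projection $\pm ie_j/\sqrt6$ on the span of the sextuple.
\end{lemma}

\begin{proof}
Let $v\in\F_1$ and $v'\in\F_2$ come from the solids $U,U'$ and $V,V'$. The products $\ip UV$ and $\ip U{V'}$ are $-\frac12\pm3\ip v{v'}$. By \eqref{gram}, $\ip v{v'}$ is $\pm\frac12$ or $\pm i/\sqrt{12}$.

In the real case we may assume that $U_0\cap V_0$ is a line. The plane $U\cap V$ does not lie in $w=0$, because $\ip U{W^2}=1$. So $w$ does not vanish on this line, and the two parameters agree.

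Conversely, let both parameters be $a$. Adjust $A$ and $B$ by multiples of $w$ so that the two hyperplanes are $A=0$ and $B=0$. The two factorizations of $f-\N(y+aw)$ agree on $A=B=0$. They therefore glue to
$$f=\N(y+aw)+wDE+ABC',\qquad C'\equiv C\pmod w.$$
The hyperplane $C'=0$ gives a vector $v''\in\F_3$ with parameter $a$. The three thin solids in $D=0$ have sum $0$, so $v+v'+v''=0$ for suitable signs.

Thus a parameter that occurs in two frames occurs the same number of times in all three. If it occurs once in each, we get a triple. If it occurs at least twice, take $v\in\F_1$ and distinct $v',v''\in\F_2$ with this parameter and with $\ip v{v'}=\ip v{v''}=\frac12$. Together with $v-v'$, $v-v''$ and $v-v'-v''$, they form a sextuple. A vector of $\F_j$ with another parameter is orthogonal to $e_k,e_l$, so it has the stated projection. Three such projections cannot sum to zero. Hence no other parameter occurs in two frames, and in particular $a\in\FF_{27}$.

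It remains to show that $a$ does not occur three times in $\F_1$. Suppose that it does, and write $G=f-\N(y+aw)=wQ_1+AQ_2$. The pencil spanned by $Q_1,Q_2$ on $W^1$ has four members of rank at most $2$, so all its members have rank at most $2$. They have no common factor, since solids from different triangles through $W^1$ meet only in a line. Hence they are forms in the same two variables.

If $O\in W^1$ is a zero of these two variables, then $G(x+O)-G(x)$ vanishes on four hyperplanes, hence identically. So the rational form $G$ is a cone whose vertex contains a rational line. The map $y+aw$ is injective on this line, since $X$ is not a cone. Lemma \ref{sum} applies to the span of this line and $\ker(y+aw)$, a contradiction.
\end{proof}

\begin{lemma}\label{rank}
Suppose that each $\F_j$ has at least three vectors. Let $r$ be the rank of the Gram matrix of all solids in the triangles through $W^1,W^2,W^3$.
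\begin{enumerate}
\item[(a)] The three sets $\F_j$ have at most $12$ vectors in total.
\item[(b)] We have $r\ge8$. If $r=8$, the blocks are three triples and at most one single, or two triples and three singles, or a sextuple and at most four singles.
\item[(c)] If $r=8$, the determinant of $\M$, as a Hermitian space over $\QQ(\omega)$, has odd $5$-adic valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gram matrix of $\F_1\cup\F_2\cup\F_3$ has rank $r-2$. Select some blocks, and choose an orthonormal basis of the real span of each. The Gram matrix of the resulting $d$ vectors is $I+iR$, with $R$ real and skew-symmetric. The spectrum of $iR$ is symmetric about $0$, so the nullity is at most $b=\sum_{j<k}R_{jk}^2$.

Two singles contribute at most $1/12$ to $b$, and nothing if they are in the same frame. A single and a triple contribute $1/9$, two triples $2/9$, and a single and a sextuple $1/6$. So $r-2\ge d-\lfloor b\rfloor$, where
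\begin{align*}
d&=2t+m,& b&\le \frac{t(t-1)+tm}9+\frac{m^2}{36}&&\text{for $t$ triples and $m$ singles},\\
d&=3+m,& b&\le \frac m6+\frac{m^2}{36}&&\text{for a sextuple and $m$ singles}.
\end{align*}
This yields the following lower bounds.
$$\begin{array}{c|l|c}
&(t,m)&\text{sextuple}\\\hline
r\ge8&(2,3),\ (3,0)&m=3\\
r\ge9&(0,9),\ (1,6),\ (2,4),\ (3,2),\ (4,0)&m=5\\
r\ge10&(0,10),\ (1,8),\ (2,6),\ (3,3),\ (4,1),\ (5,0)&m=7
\end{array}$$
Parts (a) and (b) follow from the table and Lemma \ref{nine}.

For (c), our changes of basis alter the determinant only by powers of $2$ and $3$. Let $J$ be the rotation of a plane by a right angle. The block of $R$ between two triples is $\pm J/3$, and the block between a triple and a single of $\F_j$ is $\pm Jg_j/3$. Three triples therefore have determinant $\frac{20}{27}\cdot\frac{16}{27}$. A sextuple with one single from each frame has determinant $\frac{10}{27}$.

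Two triples have determinant $(8/9)^2$. The Schur complement belonging to the three singles has diagonal entries $3/4$, and its other entries have squared modulus $1/16$, $1/12$ or $7/48$. It is singular, hence not strictly diagonally dominant, so the value $7/48$ occurs. The corresponding $2\times2$ minor is $5/12$.
\end{proof}

The last part of the next proof compares a sublattice with its orthogonal complement by means of a resultant. This idea goes back to Serre's method for excluding zeta functions of curves (see \cite{HL}).

\begin{theorem}\label{nothin}
Every rational solid contains at least four rational points of $X$.
\end{theorem}

\begin{proof}
The number of such points is $1$ modulo $3$ by Chevalley--Warning. By Lemma \ref{one}, it is enough to show that no rational solid is thin. Suppose that one is, and apply Lemma \ref{types}.

\emph{Case 1: $n=5$ or $n=-4$.} If $n=5$, a rational thin solid and its frame give ten orthogonal vectors, contradicting Lemma \ref{nine}. If $n=-4$, any rational triangle contradicts Lemma \ref{rank}(a).

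\emph{Case 2: $n=2$.} If some rational triangle has $s=4$, then by Lemma \ref{table} its sets $\F_j$ have at least $3+5+5$ vectors. This contradicts Lemma \ref{rank}(a).

Otherwise every rational thin solid has $k\ge5$, and Lemma \ref{rank}(a) forces $k=5$ for all of them. Each then lies in exactly three triangles with $(s,\delta)=(3,1)$, so there are as many such triangles as solids. But the hyperplane of such a triangle is tangent to $X$ at the vertex of two of its solids, and each solid has this property for only one triangle. So there are at least twice as many solids as triangles, which is absurd.

\emph{Case 3: $n=-1$.} Fix a rational triangle, so that $r\in\{8,9\}$. By Lemma \ref{types}(b), each $\F_j$ contains an orthogonal pair $z_j,\sigma z_j$. It also contains either a second such pair or a vector fixed by $\sigma$.

\emph{Step 1: $r_-\le2$.} Let $r=9$. Then $\psi$ is a quartic with $p_2=7/9$. Its middle coefficient is nonzero, so it is palindromic. If $r_-=3$, then \eqref{power} gives $\psi(-1)=-1/3$. If $r_-\ge4$, then $p_1^2>2(p_2+4)$. Both are impossible for roots on the unit circle.

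Let $r=8$, and use Lemma \ref{rank}(b). Note that $\sigma$ permutes the blocks, and that on a set $\F_j$ of size $3$ it fixes one vector and exchanges the other two. If there are three triples, they already have rank $6$, and $\sigma$ fixes one and exchanges the others. If there are two triples, $\sigma$ exchanges them and fixes the singles.

If there is a sextuple, we may assume that $\F_2$ and $\F_3$ have size $3$. Their singles are fixed, and $\sigma$ acts on $(e_1,e_2,e_3)$ by $\pm\operatorname{diag}(-1,1,1)$. The singles of $\F_1$ must then be $z_1$ and $\sigma z_1$. As $\F_1$ also has a fixed vector, the sign is $+$. In each case $r_-\le2$.

\emph{Step 2: a lattice of rank four.} Put $u_j=(z_j-\sigma z_j)/\sqrt2$. By Lemma \ref{blocks}, the product $\ip{u_j}{u_k}=\ip{z_j}{z_k}-\ip{z_j}{\sigma z_k}$ has modulus $0$, $1/\sqrt3$ or $1$. We claim that $1/\sqrt3$ occurs.

By Step 1, the three vectors are not orthogonal. So we may assume that $|\ip{u_2}{u_3}|=1$. Then $z_2,\sigma z_2,z_3,\sigma z_3$ lie in a sextuple, $u_2=\pm e_1$, and $\sigma$ fixes $e_2$ and $e_3$. Hence $z_1$ is a single and $|\ip{u_1}{u_2}|=1/\sqrt3$. This proves the claim, and it shows that $r_-=2$.

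Choose such a pair of indices, and solids $U,V$ from the two corresponding triangles. Replacing $V$ by $V'$ if necessary, $\ip UV$ and $\ip U{\sigma V}$ are distinct cube roots of unity. We renumber the planes of $V$ so that $U_0$ is disjoint from both $V_0$ and $\sigma V_0$. Put $d_j=U_j-\sigma U_j$ and $d'_j=V_j-\sigma V_j$, and let $\mathcal D\subset\HH_2$ be their $\ZZ_2$-span. We may choose $\M$ to contain these classes. We have
$$d_j^2=d_j'^2=4,\qquad\sum d_j=\sum d_j'=0,\qquad(d_0\cdot d'_0,\ d_0\cdot d'_1,\ d_0\cdot d'_2)=\pm(0,2,-2).$$
So $\mathcal D$ is the root lattice $D_4$ with its form doubled. The class $g=d_0+d_0'$ has square $8$, and $g\cdot\mathcal D\subset4\ZZ_2$. By Lemma \ref{four}, $g/2\notin\HH_2$.

The lattice $\mathcal D$ is saturated in $\HH_2$. Indeed, if $x\in\mathcal D\setminus2\mathcal D$ and $x/2\in\HH_2$, then $8\mid x^2$ by evenness. There are only three such classes modulo $2\mathcal D$, and they form the orbit of $g$ under $F$. Since $\HH_2$ is unimodular, it follows that some $\eta\in\HH_2$ has orthogonal projection $g/4$ on $\mathcal D\otimes\QQ_2$.

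\emph{Step 3: the polynomial $\psi$.} Put $\Phi=t^2+t+1$. We claim that $\psi=\psi_0$ or $\psi=\Phi\psi_0$, where $\psi_0$ is prime to $\Phi$ modulo $2$. If $r=9$, then \eqref{power} gives $3\psi=3t^4-t^3-t^2-t+3$, and the claim holds.

If $r=8$, then $p_1=-2/3$ and $p_2=-2/9$. If $\psi$ is antipalindromic, it is $(t+1)^6$ modulo $2$. Otherwise
$$3\psi=3t^6+2t^5+t^4+bt^3+t^2+2t+3,$$
where $b\in\ZZ$ by Theorem \ref{DM}. From $\psi(\pm1)\ge0$ we get $-12\le b\le4$. The claim holds if $b$ is even, so let $b$ be odd.

We have $3\psi(\omega)=b+3$ and $3\psi(-\omega)=7-b$. If these were prime to $5$, then $\HH_5\cap(\M\otimes\QQ_5)$ would be an orthogonal summand of $\HH_5$, hence unimodular. As $5$ is inert in $\QQ(\omega)$, this would contradict Lemma \ref{rank}(c). So $b=-3$ and $3\psi=\Phi\cdot(3t^4-t^3-t^2-t+3)$, which proves the claim.

The operator $(F-1)\Phi(F)\psi_0(F)$ annihilates the orthogonal complement of $\mathcal D$. On $\mathcal D$ we have $F^2-F+1=0$, so $\Phi(F)=2F$, and the operator is twice a unit of $\ZZ_2[F]$. Applying it to $\eta$ gives $g/2\in\HH_2$. This contradiction completes the proof.
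\end{proof}

\section{Main result}\label{mt}
All points and linear subspaces in this section are rational. We compute the first three power moments of hyperplane sections, as one does for the weights of a linear code \cite{P}. In characteristic $3$, the number of collinear triples is controlled by the following lemma.

\begin{lemma}\label{secants}
Let $Y=V(g)\subset\PP^e$ be either $X$, or a hyperplane section of $X$ with $\delta=0$. Let $n_j$ be the number of lines containing exactly $j$ points of $Y$. Let $z$ be the number of points of $\PP^e$ at which $\nabla g$ vanishes. Then $n_2+3n_3=\binom{|Y|}2$, and
$$n_2=40|Y|-1183-27z\ \text{ if }e=5,\qquad n_2=13|Y|-121-9z\ \text{ if }e=4.$$
\end{lemma}

\begin{proof}
The first formula counts pairs of points. The binary cubic $ax^3+bx^2y+cxy^2+dy^3$ has gradient $(bx-cy)(-y,x)$. This vanishes at all four points if the cubic is a cube, and at one point otherwise. Let $n_c$ be the number of lines on which $g$ is a cube. Counting the pairs $(v,l)$ with $v\in l\subset\ker\nabla g(v)$ gives
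$$\#\{\text{lines of }\PP^e\}+3n_c=|\PP^e|\,|\PP^{e-2}|+3^{e-1}z.$$
Each line tangent to $Y$ at a point is counted by $n_2$ or by $n_c$. So $n_2+n_c=|\PP^{e-2}|\,|Y|$, and the formulas follow.
\end{proof}

\begin{lemma}\label{sle}
Every hyperplane has $s\le2$. If $\delta=1$, then $s\in\{-3,-1,0,1\}$.
\end{lemma}

\begin{proof}
A plane in $Q_P$ would give a solid with only one point. So the second assertion follows from Theorem \ref{nothin} and Remark \ref{obs}(d).

Now let $Y=V(g)$ be a section with $\delta=0$ and $M=|Y|\le19$. For each of its $121$ solids $W$, write $x=|Y\cap W|=4+3j$. Theorem \ref{nothin} gives $j\ge0$. The sums of $x$, $\binom x2$ and $\binom x3$ are $40M$, $13\binom M2$ and $4\binom M3+9n_3$. With Lemma \ref{secants}, we obtain
\begin{equation}\label{jz}
\sum_W\binom j3=z+\frac{(M-22)(4M^2-149M+1441)}{162}<z.
\end{equation}

Let $\nabla g(v)=0$. Then $v\notin Y$, so $g(xv+y)=x^3+xQ_v(y)+g(y)$ after scaling $v$. A line through $v$ with $Q_v\ne-1$ contains exactly one point of $Y$. Hence $Q_v=-1$ at $21$ or more points of $\PP^3$. The only such quadratic forms are $Q_v=-l_v^2$, since all others have at most $18$ such points. The solid $l_v=0$ contains $13$ points of $Y$, so it has $j=3$.

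Distinct points $v,v'$ give distinct solids. Otherwise $\nabla g\cdot(v-v')$ vanishes identically, and $v-v'$ is a zero of $\nabla g$ with $Q_{v-v'}=0$. So $\sum_W\binom j3\ge z$, contradicting \eqref{jz}.
\end{proof}

By Lemma \ref{n}, we can write $|X|=88+9m$ with $m\le3$. Put $E=\sum_H\delta(H)s(H)$.

\begin{lemma}\label{mom}
We have $\sum_H\delta=88+9m$ and $E\ge13-39m$. Moreover,
\begin{gather*}
\sum_Hs=-152-363m,\qquad\sum_Hs^2=664+345m+360m^2,\\
\sum_Hs^3+6E=-80-1998m-540m^2-351m^3.
\end{gather*}
There is a quadratic form $\kappa$ on the dual space with $s\equiv1+\kappa\pmod3$.
\end{lemma}

\begin{proof}
Each point of $X$ has one tangent hyperplane, which gives $\sum\delta$. By Remark \ref{obs}(d), $n_2=27|X|-3E$, so $E=13-39m+9z$ by Lemma \ref{secants}. For $x=28-3s$, the sums of $x$, $\binom x2$ and $\binom x3$ over the $364$ hyperplanes are $121|X|$, $40\binom{|X|}2$ and $13\binom{|X|}3+27n_3$. These give the three moments.

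For a solid $W$ we have $\sum_{H\supset W}s=8-3m-|X\cap W|\equiv1\pmod3$. Put $\kappa(\xi)=s(\ker\xi)-1\in\FF_3$ and $\kappa(0)=0$. The congruence says that $\kappa(\xi+\xi')+\kappa(\xi-\xi')=2\kappa(\xi)+2\kappa(\xi')$, so $\kappa$ is a quadratic form.
\end{proof}

\begin{theorem}\label{main}
Every nonsingular cubic fourfold over $\FF_3$ contains a line defined over $\FF_3$.
\end{theorem}

\begin{proof}
We keep the assumption that $X$ has no rational line. All congruences are modulo $3$ unless stated otherwise, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false. Let $M_j$ be the number of hyperplanes with $s\equiv j$, and let $A_j$ be the sum of their values of $s$. The classification of quadratic forms gives two facts.
\begin{itemize}
\item We have $M_0\ge81$, unless $\kappa$ is zero or the square of a linear form.
\item We have $M_1\in\{40,94,112,121,130,148,202,364\}$. If $M_1=202$, then $\kappa$ is a product of two independent linear forms.
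\end{itemize}
For a point $v\in\PP^5$, counting the points of $X$ in the hyperplanes through $v$ gives
\begin{equation}\label{local}
A(v):=\sum_{H\ni v}s=-44-120m-27[v\in X].
\end{equation}
Define $e(s)$ to be $s(s+3)$, $(s-1)(s+2)$ or $(s-2)(s+1)$ according as $s\equiv0,1$ or $2$. Then $e(s)\ge0$. Each pointwise inequality below follows directly from Lemma \ref{sle}, and it is summed over all hyperplanes using Lemma \ref{mom}.

\emph{Case 1: $m\le0$.} Summing
$$(s-2)(s+1)(s+2)+6\delta s\le-4[s\equiv0]$$
gives $4M_0\le264+201m+180m^2+351m^3$. So $m=0$ and $M_0\le66$. If $\kappa=0$, then $\sum e(s)=-216$, which is impossible. Hence $\kappa(\xi)=\xi(v)^2$ for a point $v$. The hyperplanes through $v$ have $s\equiv1$, and all others have $s\equiv2$.

Now $\sum e(s)=88+2A(v)=-54[v\in X]$. So $v\notin X$, and $s\in\{\pm1,\pm2\}$ for every hyperplane. It follows that $\sum s^3=3\sum s-2M_1+2M_2=-212$, and so $E=22$. Of the $88$ tangent hyperplanes, exactly $55$ therefore have $s=1$, and these are the ones through $v$.

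By \eqref{local}, among the hyperplanes through $v$, there are $66$ with $25$ points of $X$ and $55$ with $34$. Let $\nu_j$ be the number of lines through $v$ with $j$ points of $X$. Then
$$66\binom{25}2+55\binom{34}2=13\binom{88}2+27(\nu_2+3\nu_3),$$
so $\nu_2+3\nu_3=33$.

Write $f(xv+y)=x^3+x^2l(y)+xQ(y)+C(y)$ with $y\in\PP^4$. The $55$ points of tangency are the multiple roots of these cubics in $x$. There are $\nu_2$ double roots, and triple roots occur where $l=Q=0$. Hence $|V(l,Q)|=22+3\nu_3$. The lines counted by $\nu_3$ have $l=0$ and $Q=-1$.

If $l=0$, then $\nu_2=0$ and $|V(Q)|=55$. But the number of zeros of a quadratic form in $\PP^4$ is $4$ modulo $9$. If $l\ne0$, then the restriction of $Q$ to $l=0$ has at least $22$ zeros. It cannot vanish, since then $\nu_3=0$ and $|V(l,Q)|=40$. So it defines a pair of planes, and $\nu_3=0$. The hyperplane $l=0$ passes through $v$ and has $40-9=31$ points of $X$, a contradiction.

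\emph{Case 2: $m=1$.} Summing
$$(s-2)(s+1)(s+3)+6\delta(s+1)\le4[s\equiv1]-e(s)$$
gives $742+\sum e(s)\le4M_1$. So $M_1$ is $202$ or $364$.

If $M_1=364$, then all $97$ tangent hyperplanes have $s=1$. This gives $1404=\sum(s+2)(s+5)\ge18\cdot97$, which is false.

If $M_1=202$, write $\kappa(\xi)=\xi(v)\xi(w)$. Then $A_0-A_2=A(v+w)-A(v-w)\ge-27$ by \eqref{local}. Since $M_2=81$, we get $\sum e(s)=288+2(A_0-A_2)\ge234$. But $742+234>808$.

\emph{Case 3: $m=2$ or $m=3$.} Let $p$ be the number of tangent hyperplanes with $s=-3$. Summing
$$(s+3)(s+4)\ge6\delta(s+2)+2[s\equiv1]+6\delta[s=-3]$$
and using $E\ge13-39m$, we get $2M_1+6p\le2834-2070m+360m^2$. The right side is negative for $m=3$ and equals $134$ for $m=2$. So $m=2$, $M_1=40$ and $p\le9$. Finally, summing
$$(s-2)(s+3)(s+4)+6\delta(s+4)\le10[s\equiv1]+6\delta[s=-3]$$
gives $490\le10M_1+6p\le454$. This contradiction completes the proof.
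\end{proof}

\begin{remark}
Together with \cite{DLR}, Theorem \ref{main} shows that every nonsingular cubic hypersurface of dimension at least $4$ over a finite field contains a line defined over that field. The threefolds constructed in \cite{DLR} show that $4$ cannot be replaced by $3$. We do not treat singular cubic fourfolds over $\FF_3$, nor nonsingular cubic threefolds over $\FF_7$, $\FF_8$ and $\FF_9$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKPW} A. Auel, A. Kulkarni, J. Petok and J. Weinbaum, \emph{A census of cubic fourfolds over $\FF_2$}, arXiv:2306.09908.

\bibitem{BD} J. Brandes and R. Dietmann, \emph{Rational lines on cubic hypersurfaces}, Math. Proc. Cambridge Philos. Soc. 171 (2021), 99--112.

\bibitem{Da} M. Datta, \emph{Maximum number of $\FF_q$-rational points on nonsingular threefolds in $\PP^4$}, Finite Fields Appl. 59 (2019).

\bibitem{DLR} O. Debarre, A. Laface and X. Roulleau, \emph{Lines on cubic hypersurfaces over finite fields}, in: Geometry over Nonclosed Fields, Springer, 2017; revised version arXiv:1510.05803.

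\bibitem{DIO} A. Degtyarev, I. Itenberg and J. C. Ottem, \emph{Planes in cubic fourfolds}, arXiv:2105.13951.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{GS} S. Galkin and E. Shinder, \emph{The Fano variety of lines and rationality problem for a cubic hypersurface}, arXiv:1405.5154.

\bibitem{HL} E. W. Howe and K. E. Lauter, \emph{Improved upper bounds for the number of points on curves over finite fields}, Ann. Inst. Fourier 53 (2003), 1677--1737.

\bibitem{M} B. Mazur, \emph{Frobenius and the Hodge filtration (estimates)}, Ann. of Math. 98 (1973), 58--95.

\bibitem{P} V. Pless, \emph{Power moment identities on weight distributions in error correcting codes}, Information and Control 6 (1963), 147--152.

\bibitem{V} C. Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$}, Invent. Math. 86 (1986), 577--601.

\end{thebibliography}

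\end{document}
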